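\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\cO{\mathcal O}
\newcommand\m{\mathfrak m}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Res{\operatorname{Res}}
\newcommand\ord{\operatorname{ord}}
\newcommand\tr{\operatorname{tr}}
\newcommand\length{\operatorname{length}}
\newcommand\eps{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title[A gap in the GSV index]{A gap in the GSV index of vector fields on hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The GSV index of a holomorphic vector field on an $n$-dimensional isolated hypersurface singularity is at least $1+(-1)^n\tau$, where $\tau$ is the Tjurina number. Machado and Seade showed that for odd $n$ the smallest index never exceeds this bound by exactly one, and conjectured the same for even $n$. We prove their conjecture, and show that every other excess occurs in every dimension.
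\end{abstract}
\maketitle

Let $V=\{f=0\}\subset(\C^{n+1},0)$ be an isolated hypersurface singularity with Milnor number $\mu$ and Tjurina number $\tau$. A holomorphic vector field $v$ on $V$ with an isolated zero determines, up to homotopy, a nowhere zero field along the boundary of the Milnor fibre. The obstruction to extending it over the fibre without zeros is the \emph{GSV index} $\Ind(v)\in\mathbb Z$ \cite{GSV}.

Bonatti and G\'omez-Mont \cite{BG} showed that this index has a minimum $K(V)$, attained by the generic field. Machado and Seade \cite{MS} write it as
$$
K(V)\ =\ 1+(-1)^n\tau+e(V)
$$
and prove that the \emph{excess} $e(V)$ is nonnegative. It vanishes precisely when $V$ is weighted homogeneous.\footnote{For even $n$ the ``only if'' part is due to Liu and Zhang. See \cite[Theorem A]{MS} for the statement and its history, and \cite{LZ} for their related criteria.}

For a first example that is not weighted homogeneous, take the surface
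$$
f\ =\ z^2+x^3+y^7+xy^5,\qquad \mu=12,\quad\tau=11.
$$
The field $f_z\partial_x-f_x\partial_z$ vanishes at the critical points of $y$ on the Milnor fibre, so its index is $14$. An index of $12$ would force weighted homogeneity. That leaves $13$, and it turns out that \emph{no field has this index}.

The \emph{gap conjecture} of \cite[Section 4]{MS} predicts that this always happens: $e(V)$ is never $1$. For odd $n$ it is a theorem of \cite{MS}. In this paper we prove it for even $n$. We first collect the formulae for the index that we need, and then state the results.

\section{Known formulae}\label{known}
We use the following notation throughout.
\begin{itemize}
\item $(R,\m)$ is the local ring of $(\C^{n+1},0)$, and $J$ is the Jacobian ideal of $f\in\m^2$. Thus $\tau=\length R/(f,J)>0$.
\item $v=\sum v_i\partial_{z_i}$ is an extension of our field to $\C^{n+1}$, so $v(f)=kf$ for some $k\in R$, the \emph{cofactor}.
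\item $I=(v_0,\dots,v_n)\subset\m$. The extension can and will be chosen so that $I$ is $\m$-primary \cite[Section 1]{MS}.
\item $L=(I:k)$ and $M=\length R/L$.
\item $\partial v=(\partial v_i/\partial z_j)$ is the Jacobian matrix and $B=\partial v(0)$. We write $\sigma_j$ for the $j$th elementary symmetric function of the eigenvalues of a matrix.
\end{itemize}
For even $n$, G\'omez-Mont \cite[Theorem 1]{Go} expresses the index by lengths:
\begin{equation}\label{K1}\tag{\textbf{K1}}
\Ind(v)\ =\ \tau+M.
\end{equation}
The index is also a Grothendieck residue \cite{LSS}. In the form given in \cite[Lemma 4.2]{MS},
\begin{equation}\label{K2}\tag{\textbf{K2}}
\Ind(v)\ =\ \Res\begin{bmatrix}kP\,dz_0\wedge\dots\wedge dz_n\\ v_0,\dots,v_n\end{bmatrix},
\qquad P:=\sum_{j=0}^n(-k)^{n-j}\sigma_j(\partial v).
\end{equation}
Saito's theorem \cite{Sa} says that
\begin{equation}\label{K3}\tag{\textbf{K3}}
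V\text{ is weighted homogeneous}\ \iff\ f\in J.
\end{equation}
The right hand side says that some field has a unit as its cofactor, so it does not depend on the choice of equation $f$.

We also use the following facts from \cite[Chapters 11, 12]{AGV}. A singularity whose Hessian has corank at most one is of type $\mathsf A$. One of corank two, whose cubic term on the kernel of the Hessian is neither zero nor a cube, is of type $\mathsf D$. Both types are weighted homogeneous.

\section{The gap}

\begin{thm}\label{gap}
Suppose that $n$ is even and $V$ is not weighted homogeneous. Then every holomorphic vector field on $V$ with an isolated zero has
$$
\Ind(v)\ \ge\ \tau+3.
$$
That is, $e(V)\ge2$.
\end{thm}

Together with the odd dimensional case \cite[Theorem 4.5]{MS}, this is the only restriction on the excess.

\begin{thm}\label{all}
For each $n\ge1$, the excesses of the $n$-dimensional isolated hypersurface singularities are exactly $0,2,3,4,\dots$.
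\end{thm}

By \eqref{K1} and \eqref{K3}, Theorem \ref{gap} amounts to the implication
\begin{equation}\label{goal}
n\text{ even and }M\le2\quad\Longrightarrow\quad f\in J.
\end{equation}
The strongest earlier results towards \eqref{goal} are the case $M=1$, due to Liu and Zhang, and the restrictions on $B$ in \cite[Lemma 4.6, Proposition 4.7]{MS}. Both use the residue formula. So does our first step, in Section \ref{normal}, which reproves what we need from them.

That step leaves a scalar differential equation of order $n$, coupled to one extra variable $y$. The rest of the proof restricts $f$ and $df$ to a formal solution of this equation. According to the quadratic term of the equation, the solution either drifts slowly (Section \ref{slow}) or behaves like $t^{-n}$ (Section \ref{poles}). One case survives both arguments, and Section \ref{skew} settles it by inverting a skew matrix. Theorem \ref{all} is proved in Section \ref{examples}.

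\setcounter{tocdepth}{1}
\tableofcontents

\section{Normal form}\label{normal}
Until the end of Section \ref{skew} we assume that $n$ is even and $M\le2$. We may also assume that $k\in\m$, since otherwise $f\in J$. Comparing \eqref{K1} and \eqref{K2} gives
\begin{equation}\label{star}
\tau+M\ =\ \Res\begin{bmatrix}kP\,dz_0\wedge\dots\wedge dz_n\\ v_0,\dots,v_n\end{bmatrix}.
\end{equation}

This identity also holds for formal power series. Indeed, neither side depends on the coordinates, since a change of coordinates conjugates $\partial v$ modulo $I$. In suitable formal coordinates $f$ is a polynomial. By flatness of completion, any formal solution $(v,k)$ of $v(f)=kf$ can then be approximated to arbitrary order by convergent ones. Finally, both sides of \eqref{star} depend only on finite jets. So from now on $R$ is the ring of \emph{formal} power series.

\subsection*{Nonzero eigenvalues}
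We remove these by the usual Poincar\'e--Dulac argument, as in \cite{Sa}.

\begin{lem}\label{nilp}
It is enough to prove \eqref{goal} when $B$ is nilpotent and $n\ge2$.
\end{lem}

\begin{proof}
Choose coordinates in which the semisimple part of the derivation $v$ is $v_s=\sum\lambda_iz_i\partial_{z_i}$. It commutes with $v$ and preserves the ideal $(f)$, so this ideal has a generator which is an eigenvector of $v_s$. The eigenvalue is $k(0)=0$. We replace $f$ by this generator. That changes $k$ by an element of $I$, so it does not change $L$.

Write $\zeta$ for the coordinates $z_i$ with $\lambda_i\ne0$, and let $W=\{\zeta=0\}$. We claim that the number of these coordinates is even, and that the Hessian of $f$ in them is nondegenerate.

Apply to the $\lambda_i$ a $\Q$-linear map $\C\to\Q$ which kills none of the nonzero ones. This gives rational weights $w_i$ for which $f$ has weight zero. Split $\zeta=(\zeta^+,\zeta^-)$ according to the sign of the weight. On the coordinate subspace of the $\zeta^+$, all partial derivatives of $f$ vanish except the $\partial f/\partial\zeta_j^-$. These restrict to weighted homogeneous polynomials of weights $|w_j^-|$, whose only common zero is the origin. So there are at least as many $\zeta^-$ as $\zeta^+$, and by symmetry the numbers are equal.

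By B\'ezout's theorem, the ideal of these polynomials has colength $\prod|w_j^-|\big/\prod w_i^+$. By symmetry the reciprocal is also an integer. So the colength is $1$, and the matrix $\partial^2f/\partial\zeta^+\partial\zeta^-(0)$ is invertible. The $++$ and $--$ blocks of the Hessian vanish, so the claim follows.

The series $\partial f/\partial\zeta_i$ and $v(\zeta_i)$ are eigenvectors of $v_s$ with nonzero eigenvalues, so they lie in $(\zeta)$. Each of the two sets generates $(\zeta)$, by Nakayama's lemma. Hence $v$ is tangent to $W$, and restriction to $W$ changes neither the pair $(R/J,f)$ nor the pair $(R/I,k)$. The linear part of $v|_W$ is nilpotent and $\dim W$ is odd. If $\dim W=1$ then $f\in J$.
\end{proof}

\subsection*{Companion coordinates}
Assume from now on that $B$ is nilpotent and $n\ge2$.

\begin{prop}\label{comp}
We have $M=2$, and there are coordinates $x=x_1,x_2,\dots,x_n,y$ in which
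\begin{equation}\label{field}
v\ =\ x_2\partial_{x_1}+\dots+x_n\partial_{x_{n-1}}+h\,\partial_{x_n}+g\,\partial_y,\qquad h\in\m^2,
\end{equation}
with either
$$
g=x\quad(\text{type I})\qquad\text{or}\qquad g\in\m^2\quad(\text{type II}).
$$
Moreover $h_x\notin L$. If a bar denotes restriction to the plane $x_2=\dots=x_n=0$, then
\begin{equation}\label{plane}
\tau+2\ =\ \Res\begin{bmatrix}\bar k\,d\bar h\wedge dy\\ \bar h,\ \bar g\end{bmatrix}.
\end{equation}
\end{prop}

\begin{proof}
The left hand side of \eqref{star} is positive, so $kP\notin I$, which means that $P\notin L$. Since $M\le2$ we have $\m^2\subset L$.

Both $k$ and the $\sigma_j(\partial v)$ with $j\ge1$ lie in $\m$, so $P\equiv\sigma_n(\partial v)\bmod\m^2$. The derivative of $\sigma_n$ at the nilpotent matrix $B$ is $X\mapsto(-1)^{n-1}\tr(B^{n-1}X)$. Therefore
\begin{equation}\label{Plin}
P\ \equiv\ -\tr\big(B^{n-1}(\partial v-B)\big)\mod\m^2.
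\end{equation}
Thus $P\in\m\smallsetminus L$. This forces $M=2$ and $B^{n-1}\ne0$, so the Jordan type of $B$ is $(n+1)$ or $(n,1)$.

In the first case let $y$ be a cyclic vector for the action of $v$ on $\m/\m^2$, and set $x_i=v^i(y)$. In the second let $x_1$ generate the long block, let $y$ span the short one, and set $x_i=v^{i-1}(x_1)$. This gives \eqref{field}.

In these coordinates \eqref{Plin} reads $P\equiv-h_x\bmod\m^2$. So $h_x\notin L$, and we may replace $kP$ by $-kh_x$ in \eqref{star}. The denominators there are $x_2,\dots,x_n,h,g$. Moving $h$ to the front contributes $(-1)^{n-1}=-1$, and then eliminating $x_2,\dots,x_n$ gives \eqref{plane}.
\end{proof}

Write $u=(x_2,\dots,x_n,h)$ for the first $n$ components of $v$, and
$$
ax^2+bxy+cy^2
$$
for the quadratic part of $\bar h$. Since $L$ contains $x_2,\dots,x_n$ and $\m^2$, the condition $h_x\notin L$ says that
\begin{equation}\label{notin}
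2ax+by\ \notin\ L.
\end{equation}

\section{Slow curves}\label{slow}
In this section we prove \eqref{goal} for type I, and for type II with $a=0$. We will identify the residue \eqref{plane} with the order of $f$ along an invariant curve. The Tjurina algebra then has only just enough length to cover a finite piece of that curve.

\subsection*{The node}
In type I we have $x\in I\subset L$, so \eqref{notin} gives $b\ne0$. Also $R/I\cong\C[[y]]/(h(0,y))$ has length $M+\length R/(I,k)\ge3$, so $c=0$. In type II with $a=0$, \eqref{notin} again gives $b\ne0$.

In both cases the plane curve $\Gamma=\{\bar h=0\}$ is therefore a node. One branch is a graph
$$
\Gamma_1=\{x=\psi(y)\},\qquad\text{on which }\ \bar h_x=by+O(y^2).
$$
It is tangent to $x=0$ in type I, and to $bx+cy=0$ in type II. The other branch $\Gamma_2$ is parametrised by $x$, and in type II it is tangent to $y=0$.

Write $\cO_\Gamma=\C[[t_1,t_2]]/(t_1t_2)$. The function $g$ is not a zero divisor in this ring, and $k\m^2\subset g\cO_\Gamma$. So each $t_j^2k/g$ lies in $\cO_\Gamma$. It vanishes on one branch, and hence at the origin. Thus $k/g$ has at worst a simple pole on each branch.

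It follows that $k\,dy/g$ is regular on $\Gamma_2$. In type I this is because $g=x$ and $k\in\m$, and in type II because $dy|_{\Gamma_2}$ vanishes at the origin. But \eqref{plane} is the sum of the residues of $k\,dy/g$ on the two branches. Hence
\begin{equation}\label{pole}
\frac kg\Big|_{\Gamma_1}\ =\ \frac{\tau+2}y+O(1).
\end{equation}
Put $d=\ord g|_{\Gamma_1}$. Then $k|_{\Gamma_1}$ has order $d-1$, and so $d\ge2$.

\subsection*{Linear equations}
The next lemma says that a matrix with eigenvalues of size $y^{1/n}$ dominates the derivative $y^2\frac d{dy}$.

\begin{lem}\label{lin}
Let $A$ be an $n\times n$ matrix over $\C[[y]]$ such that $A(0)$ is nilpotent and $\det A$ has order one. Put $F^j=A^j\,\C[[y]]^n$. Let
$$
\Theta\ =\ g_0\tfrac d{dy}+k_0+N,
$$
where $g_0\in(y^2)$ and $k_0\in(y)$ are scalars and $N$ is a matrix with entries in $(y^2)$. Then
$$
F^{j+n}=yF^j,\qquad\Theta F^j\subset F^{j+n},\qquad (A+\Theta)\lambda\in F^{j+1}\iff\lambda\in F^j.
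$$
\end{lem}

\begin{proof}
The characteristic polynomial of $A$ is an Eisenstein polynomial. By Cayley--Hamilton, $A^n$ is therefore $y$ times an invertible matrix, which gives the first claim.

The operator $y\frac d{dy}$ takes values in $F^n$, so it preserves $F^0,\dots,F^n$. By the Leibniz rule it preserves every $F^j$. Also $NF^j\subset y^{\lfloor j/n\rfloor+2}F^0\subset F^{j+n}$. This proves the second claim.

Finally, $A$ raises the filtration degree of a nonzero vector by exactly $1$, while $\Theta$ raises it by at least $n\ge2$.
\end{proof}

\subsection*{The invariant curve}
For $\phi\in y\,\C[[y]]^n$, the curve $(x_1,\dots,x_n)=\phi(y)$ is invariant under $v$ if and only if
$$
\Delta(\phi)\ :=\ u(\phi,y)-g(\phi,y)\,\phi'
$$
vanishes. Let $A_\phi$ be the matrix $\big(\partial u_i/\partial x_j-\phi_i'\,\partial g/\partial x_j\big)$, evaluated along the curve. The branch $\Gamma_1$ is given by $\phi_0=(\psi,0,\dots,0)$.

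\begin{lem}\label{curve}
There is an invariant curve $\gamma$, given by some $\phi$, on which $g$ has order $d$ and \eqref{pole} still holds. The matrix $A_\phi$ satisfies the hypotheses of Lemma \ref{lin}.
\end{lem}

\begin{proof}
Put $A=A_{\phi_0}$. The terms $\psi'\,\partial g/\partial x_j$ occur only in its first row, and they are $O(y)$. In type II this is because $g\in\m^2$, and in type I because $\psi=g|_{\Gamma_1}$ has order $d\ge2$. So $A(0)$ is the shift matrix $\mathbf e_{i+1}\mapsto\mathbf e_i$. The bottom left entry of $A$ is $by+O(y^2)$, so $\det A=-by+O(y^2)$. Thus Lemma \ref{lin} applies to $A$.

Set $s=d+1$ in type I and $s=d$ in type II. We have $\Delta(\phi_0)=-g\psi'\,\mathbf e_1$, which is divisible by $y^s$; in type I its order is $2d-1$. Since $\mathbf e_1\in F^1$, we get $\Delta(\phi_0)\in F^{ns+1}$.

Now let $\delta$ lie in $F^{ns}=y^s\,\C[[y]]^n$. On the curve $\phi_0+\delta$, in both types,
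\begin{equation}\label{close}
g\equiv g|_{\Gamma_1}\bmod y^{d+1},\qquad k\equiv k|_{\Gamma_1}\bmod y^d,\qquad
\delta_i'\,\partial g/\partial x_j\equiv0\bmod y^2.
\end{equation}
So for $\delta,\tilde\delta\in F^{ns}$, Taylor's formula gives
$$
\Delta(\phi_0+\delta)-\Delta(\phi_0+\tilde\delta)\ =\ (A+\Theta)(\delta-\tilde\delta),
$$
where $\Theta=-g(\phi_0+\delta,y)\frac d{dy}+N$ and $N$ has entries in $(y^2)$.

By Lemma \ref{lin}, the map $\delta\mapsto\delta-A^{-1}\Delta(\phi_0+\delta)$ therefore sends $F^{ns}$ to itself. It raises the filtration degree of differences by at least $n-1\ge1$, so it has a fixed point $\delta$. Take $\phi=\phi_0+\delta$. Then \eqref{close} gives the statements about $g$ and \eqref{pole}, and shows that $A_\phi\equiv A\bmod y^2$.
\end{proof}

\subsection*{The Tjurina algebra}
Use the coordinates $y$ and $\xi_i=x_i-\phi_i(y)$, so that $\gamma=\{\xi=0\}$. Modulo $(\xi)^2$ we have $v(\xi)=A_\phi\,\xi$, and we can write
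$$
f=f_0+\lambda\cdot\xi,\qquad g=g_0+g_1\cdot\xi,\qquad k=k_0+k_1\cdot\xi,
$$
with coefficients in $\C[[y]]$. The terms of degree $0$ and $1$ in $\xi$ of the equation $v(f)=kf$ are
\begin{equation}\label{jets}
g_0f_0'\ =\ k_0f_0,\qquad
\big(A_\phi^T+g_0\tfrac d{dy}-k_0\big)\lambda\ =\ f_0k_1-f_0'g_1.
\end{equation}
We apply Lemma \ref{lin} to $A_\phi^T$.

If $f_0=0$ we get $\lambda=0$. Then $f$ is critical along $\gamma$, which is impossible. So $f_0\ne0$, and the first equation together with \eqref{pole} shows that $\ord f_0=\tau+2$. The right hand side of the second equation then lies in $F^{n(\tau+1)}$. Hence $\lambda$ lies in $F^{n(\tau+1)-1}$ and is divisible by $y^\tau$. We conclude that
$$
(f,J)\ \subset\ (\xi_1,\dots,\xi_n,\,y^\tau).
$$
Both ideals have colength $\tau$, so they are equal. Since $f\in\m^2$, the Hessian of $f$ must have rank at least $n$. So $f$ is of type $\mathsf A$, and $f\in J$.

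\section{Poles}\label{poles}
It remains to treat type II with $a\ne0$. Here the leading part of \eqref{field} is the equation $x^{(n)}=ax^2$, which has a solution proportional to $t^{-n}$. The idea of reading off the degree of a first integral from the variational equation along such a solution is due to Kovalevskaya and Yoshida \cite{Yo}. In this section we use it to find the lowest terms of $f$.

Subtracting a multiple of $x_n$ from $y$, we may assume that $g$ has no $x^2$ term. This affects neither the shape of \eqref{field}, nor $\bar h$, nor \eqref{notin}. Write
$$
(s)_j=s(s+1)\cdots(s+j-1),\qquad\text{so that}\qquad(n+1)_n=2\,(n)_n.
$$

\begin{lem}\label{sep}
There are a derivation $D=(\eps^2+\nu\eps^3)\frac d{d\eps}$, with $\nu\in\C$, and a formal curve
$$
x=\alpha\eps^n+\sum_{s\ge n+2}\alpha_s\eps^s,\qquad x_i=D^{i-1}x,\qquad y=\sum_{s\ge2n}\beta_s\eps^s,
\qquad a\alpha=(n)_n,
$$
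along which $v$ restricts to $D$.
\end{lem}

\begin{proof}
We must solve $D^nx=h$ and $Dy=g$. On a curve of this shape $x_i$ has order $n+i-1$, while $h=a\alpha^2\eps^{2n}+\cdots$ and $g=O(\eps^{2n+1})$.

Consider the first equation. The coefficients of $\eps^{2n}$ agree by the choice of $\alpha$. The coefficient of $\eps^{2n+1}$ is a positive multiple of $\alpha\nu$ on the left, and depends only on $\alpha$ on the right. This determines $\nu$.

For $s\ge n+2$, the coefficient of $\eps^{s+n}$ expresses $\big((s)_n-2(n)_n\big)\alpha_s$ in terms of the $\alpha_r$ with $r<s$ and the $\beta_r$ with $r\le s$. The factor in brackets is positive. For $s\ge2n$, the coefficient of $\eps^{s+1}$ in the second equation expresses $s\beta_s$ in terms of the $\alpha_r,\beta_r$ with $r<s$. So we can solve for $\beta_s$ and then $\alpha_s$, by induction on $s$.
\end{proof}

\begin{lem}\label{orders}
Along this curve, $\ord f_{x_j}=2n+1-j$ for $1\le j\le n$, and $\ord f_y\ge2n$.
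\end{lem}

\begin{proof}
Elements of $\m$ restrict to $O(\eps^n)$, where $n\ge2$. On the other hand, $D$ raises the order of a nonzero series without constant term by exactly one. So $Df=kf$ forces $f$ to vanish on the curve.

Let $\lambda_j$ and $\lambda_y$ be the restrictions of $f_{x_j}$ and $f_y$, and put $\lambda_0=0$. Differentiating $v(f)=kf$ and restricting to the curve gives
\begin{align}
(D-k)\lambda_j+\lambda_{j-1}+h_{x_j}\lambda_n+g_{x_j}\lambda_y&=0\qquad(1\le j\le n),\label{adj}\\
(D-k+g_y)\lambda_y+h_y\lambda_n&=0.\label{adjy}
\end{align}
If $\lambda_n=0$, these equations make $\lambda_y$ and all the $\lambda_j$ vanish. That is impossible, because the critical point of $f$ is isolated.

So $\lambda_n=\Lambda\eps^s+\cdots$ with $\Lambda\ne0$ and $s\ge1$. Equation \eqref{adjy} gives $\lambda_y=O(\eps^{s+n-1})$. Then \eqref{adj} for $j=n,\dots,2$ gives, in turn,
$$
\lambda_{n-i}\ =\ (-1)^i(s)_i\,\Lambda\,\eps^{s+i}+\cdots\qquad(1\le i\le n-1).
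$$
Finally, $h_x=2a\alpha\,\eps^n+\cdots$. As $n$ is even, the coefficient of $\eps^{s+n}$ in \eqref{adj} for $j=1$ says that $(s)_n=2(n)_n$. Hence $s=n+1$.
\end{proof}

On the curve, $x_1,\dots,x_n$ have the distinct orders $n,\dots,2n-1$. The coordinate $y$ has order at least $2n$. So do the elements of $\m^2$, and $x^2$ is the only monomial in $\m^2$ of order exactly $2n$. Lemma \ref{orders} therefore has the following consequences.
\begin{itemize}
\item The linear part of $f_y$ involves no $x_i$. Equivalently, the linear part of no $f_{x_j}$ involves $y$.
\item For $j\ge2$, the linear part of $f_{x_j}$ is a combination of $x_{n+2-j},\dots,x_n$ in which $x_{n+2-j}$ really occurs.
\item The series $f_x$ has no linear part, and its $x^2$ coefficient is nonzero.
\end{itemize}
So the quadratic part of $f$ is a nondegenerate form $q(x_2,\dots,x_n)$ plus a multiple of $y^2$. If that multiple is nonzero, then $f$ is of type $\mathsf A$ and we are done. We may therefore assume that
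\begin{equation}\label{low}
f\equiv q(x_2,\dots,x_n)\bmod\m^3,\qquad\text{and $x^2$ occurs in }f_x.
\end{equation}

The kernel of the Hessian is now the $(x,y)$-plane. Let $\Psi(x,y)$ be the cubic part of $\bar f$, and let $\rho\ne0$ be the coefficient of $x_2$ in $f_{x_n}$. In the equation $v(f)=kf$, collect the terms which are $x_2$ times a quadratic monomial in $x,y$. They give
$$
\Psi_x\ =\ -\rho\,(ax^2+bxy+cy^2).
$$
If the right hand side has distinct linear factors, then $\Psi$ is neither zero nor a cube. In that case $f$ is of type $\mathsf D$, and again $f\in J$.

\section{A skew matrix}\label{skew}
In this section we finish the proof of Theorem \ref{gap}. We are left with type II, under the assumption \eqref{low}, when $ax^2+bxy+cy^2$ is a nonzero multiple of $(2ax+by)^2$. The curve of Section \ref{poles} says nothing more here, so we turn to the relation $v(f)=kf$ itself.

\subsection*{Linkage}
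Since $M=2$, we have $L=(x_2,\dots,x_n,\ell)+\m^2$ for some nonzero linear form $\ell$ in $x,y$. By \eqref{notin}, $\ell$ is not proportional to $2ax+by$. So the ideal $(u,\ell)\subset L$ has colength two, and
$$
L\ =\ (u,\ell).
$$

Work in the one dimensional complete intersection $R/(u)$. There $g=w\ell$ for some $w$. Neither $w$ nor $\ell$ is a zero divisor, because $g$ is not. The Artinian ring $R/I$ is Gorenstein, so $(I,k)=(I:L)$. In $R/(u)$ this says that $(w\ell,k)=(w)$.

By Nakayama's lemma, $k$ is therefore a unit times $w$ in $R/(u)$. In particular it is not a zero divisor there. After multiplying $\ell$ by a unit we have
\begin{equation}\label{gk}
g\ =\ k\ell+p\cdot u\qquad\text{for some }p\in R^n.
\end{equation}

Write $\nabla f=(f_{x_1},\dots,f_{x_n})$. By \eqref{gk}, the equation $v(f)=kf$ becomes
$$
k(f-\ell f_y)\ =\ u\cdot(\nabla f+f_y\,p).
$$
It follows that
\begin{equation}\label{fr}
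f\ =\ \ell f_y+r\cdot u\qquad\text{for some }r\in R^n,
\end{equation}
and that $G:=\nabla f+f_y\,p-k\,r$ satisfies $u\cdot G=0$. Since $u$ is a regular sequence,
$$
G\ =\ Su\qquad\text{for some skew $n\times n$ matrix }S.
$$

\begin{lem}
The matrix $S$ is invertible.
\end{lem}

\begin{proof}
The linear terms of \eqref{gk} give $p_1(0)=0$. By \eqref{low} we have $f_y\in\m^2$, so \eqref{fr} gives $r\cdot u\equiv q\bmod\m^3$. In this congruence, the linear terms show that $r_i(0)=0$ for $i<n$. The $x^2$ term then shows that $r_n(0)=0$, because $a\ne0$. The $xx_2$ term shows that $r_1$ has no linear term in $x$.

Consequently each $G_i$ has the same linear part as $f_{x_i}$, and $G_1$ has the same nonzero $x^2$ coefficient as $f_x$.

Now compare linear parts in $G=Su$. Since $q$ is nondegenerate, the block $\big(S_{ij}(0)\big)_{i\ge2,\ j<n}$ is invertible. Since $G_1\in\m^2$, we have $S_{1j}(0)=0$ for $j<n$. On the $x$-axis $G_1=S_{1n}h$, so $S_{1n}(0)\ne0$. Hence $S(0)$ is invertible.
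\end{proof}

Substituting $u=S^{-1}G$ into \eqref{fr} gives
$$
f\ =\ \ell f_y+r^TS^{-1}(\nabla f+f_y\,p)-k\,r^TS^{-1}r.
$$
The last term vanishes because $S^{-1}$ is skew, and the other two lie in $J$. This proves \eqref{goal}, and with it Theorem \ref{gap}.\qed

\section{Examples}\label{examples}
Here we prove Theorem \ref{all}. Weighted homogeneous germs have excess $0$. Excess $1$ is ruled out by Theorem \ref{gap} and \cite[Theorem 4.5]{MS}. Adding two squares of new variables to $f$ does not change the excess \cite[Theorem D]{MS}. So it suffices to realise each integer $\ge2$ by a curve and by a surface.

Both families below are semi-weighted homogeneous, and we use three standard properties of such functions \cite[Chapter 12]{AGV}.
\begin{itemize}
\item A monomial basis for the Milnor algebra of the initial form is also a basis of $R/J$.
\item The ideal $J$ contains everything of weight greater than that of the socle.
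\item An element of $J$ of weight $\ge w$ equals $v(f)$ for some field $v$ of weight $\ge w-\operatorname{wt}f$.
\end{itemize}

\subsection*{Curves}
Fix $r\ge3$, put $p=2r+1$, and take
$$
f\ =\ x^r+y^p+x^{r-2}y^{p-2}.
$$
Give $x,y$ the weights $p,r$, and let $E$ be the corresponding Euler field. Then
$$
Ef\ =\ rp\,f+\delta\,x^{r-2}y^{p-2},\qquad\delta=(r-2)(p-2)-4>0.
$$
The monomial $x^{r-2}y^{p-2}$ spans the socle of $R/J$, so $\tau=\mu-1$.

The curve $V$ is irreducible with semigroup $\langle r,p\rangle$, and $x,y$ have orders $p,r$ on its normalisation. For an irreducible plane curve $K(V)=\alpha-\mu$, where $\alpha$ is the least order of vanishing of a vector field lifted to the normalisation \cite[Theorem B]{MS}. So $e(V)=\alpha-2$, and in particular $\alpha\ge2$.

If a field vanishes to order $\alpha$, its value on $y$ has order $r+\alpha-1>r$. This number lies in $\langle r,p\rangle$, so $\alpha\ge r+1$.

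Conversely, $x^{r-2}y^{p-1}=v'(f)$ for some field $v'$ of weight $>r$. The field $yE-\delta v'$ is then tangent to $V$, and its value on $y$ has order $2r$. Hence $\alpha=r+1$ and
$$
e(V)\ =\ r-1.
$$

\subsection*{Surfaces}
Fix $s\ge1$, put $p=10s+10$ and $q=p-1-s$, and take
$$
f\ =\ z^2+x^3+y^p+xy^q.
$$
With $E=\frac13x\partial_x+\frac1py\partial_y+\frac12z\partial_z$ we have $Ef=f+\delta xy^q$, where $\delta=\frac13-\frac{s+1}p>0$.

The monomials $x^iy^j$ with $i\le1$ and $j\le p-2$ form a basis of $R/J$, whose socle is spanned by $xy^{p-2}$. So the ideal of cofactors is
$$
(J:f)\ =\ (J:xy^q)\ =\ (x,\,y^s,\,z).
$$
Set $N=2s+3$. The monomial $x^2y^{q-1-N}$ has greater weight than the socle, so $x^2y^{q-1}\in y^N(f_x,f_y)$. We also have $xy^{p-1}=\frac xpf_y-\frac qpx^2y^{q-1}$ and $zxy^q=\frac12xy^qf_z$.

The fields with cofactor $0$ are generated by the $f_i\partial_j-f_j\partial_i$. So the fields tangent to $V$ are generated by six fields which, modulo $y^N$, are
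$$
y^sE-\tfrac\delta p\,x\,\partial_y,\qquad 2z\,\partial_x-3x^2\partial_z,\qquad xE,\qquad zE,\qquad z\,\partial_y,\qquad x^2\partial_y.
$$
Their cofactors are $y^s,0,x,z,0,0$.

Let $v$ be a combination of these six fields, and let $c_1,c_2$ be the constant terms of its first two coefficients. Now give $y,x,z$ the new weights $1,\ s+1,\ 2s+1$. Up to terms of higher weight,
$$
v(y)=\tfrac{c_1}p\big(y^{s+1}-\delta x\big),\qquad
v(x)=2c_2z+\tfrac{c_1}3xy^s,\qquad k=c_1y^s,
$$
and
$$
v(z)=\begin{cases}-3c_2x^2&\text{if }s>1,\\ -3c_2x^2+\frac{c_1}2yz&\text{if }s=1.\end{cases}
$$
For $(c_1,c_2)$ in a nonempty Zariski open set, $v(x)=v(y)=0$ is thus a smooth curve with parameter $y$. On it $v(z)$ has order $2s+2$ and $k$ has order $s$. So $M=s+2$.

If $v'$ is a field of minimal index, then $v+tv'$ has minimal index for all but finitely many $t\in\C$ \cite[Proposition 2.2]{MS}. For small $t$ the calculation above applies to $v+tv'$ as well. By \eqref{K1} we get $K(V)=\tau+s+2$, that is,
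$$
e(V)\ =\ s+1.
$$
This completes the proof of Theorem \ref{all}.\qed

\section{Morals}
The index has two descriptions, one by lengths and one by a residue, and the gap comes from comparing them. An index close to the lower bound leaves so little room in $R/L$ that the residue detects a long Jordan block of $v$. An isolated singularity preserved by such a field is then of type $\mathsf A$ or $\mathsf D$, or else it satisfies an Euler relation for reasons of skew symmetry.

The argument depends on the inclusion $\m^2\subset L$, which need not hold once $M=3$. We have not classified the singularities of excess two.

\end{document}
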